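\documentclass{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PSLC}{PSL(2,\mathbb C)}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}
\title{Cyclic and icosahedral fillings at distance two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study one-cusped hyperbolic $3$-manifolds with a cyclic and an icosahedral
Dehn filling at distance two, the largest possible. The two slopes adjacent to
both are exceptional, and the canonical curve of characters has a map of degree
at most two to the projective line. If that curve is rational, the volume is at
most that of three regular ideal tetrahedra, so the manifold is one of fourteen
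census manifolds. The case of positive genus is left open.
\end{abstract}

\maketitle

Boyer and Zhang~\cite{bz1} proved that a cyclic and a finite filling slope of an
orientable one-cusped hyperbolic $3$-manifold $M$ are at distance at most two.
The bound is attained by the $(-2,3,7)$ pretzel knot, whose slope $19$ is cyclic
and whose slope $17$ is icosahedral. By~\cite{fikms}, no other hyperbolic
three-tangle pretzel knot attains it. We ask which manifolds share this
behaviour when nothing is assumed about a diagram, or even about an embedding in
$S^3$.

Here a slope $\gamma$ is {\it cyclic} if $\pi_1(M(\gamma))$ is finite cyclic. It
is {\it icosahedral} if $\pi_1(M(\gamma))$ is the product of the binary
icosahedral group and a cyclic group of order prime to $30$. A {\it canonical
curve} is a component of the $\PSLC$-character variety containing a discrete
faithful character. Let $v_3=1.0149\ldots$ be the volume of the regular ideal
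tetrahedron.

\begin{thm}\label{main}
Suppose $M$ has a cyclic slope $\mu$ and an icosahedral slope $\alpha$ with
$\Delta(\mu,\alpha)=2$. Let $\beta,\beta'$ be the two slopes at distance one
from both, and let $X_0$ be a canonical curve.
\begin{enumerate}
\item Neither $M(\beta)$ nor $M(\beta')$ is hyperbolic.
\item The curve $X_0$ carries a non-constant rational function of degree at most
two. Apart from $\beta$ and $\beta'$, at most four slopes are strongly detected
by the whole character variety.
\item If $X_0$ has genus zero, then $\vol(M)\le 3v_3$.
\end{enumerate}
\end{thm}

Gabai, Haraway, Meyerhoff, Thurston, and Yarmola~\cite{ghmty} showed that exactly
fourteen orientable cusped hyperbolic $3$-manifolds have volume at most $3.07$.
Since $3v_3<3.05$, in case (3) the manifold $M$ is one of these, and its
exceptional fillings are recorded in Dunfield's census~\cite{d2}.

Theorem~\ref{main} falls short of a classification. Parts (1) and (2) are
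unconditional, but we have not been able to remove the genus hypothesis from (3).

The proof uses a ratio $R$ of two peripheral trace functions. Because the
distance is two, $R$ takes the value $1$ only at irreducible characters of the
two fillings, and there are just two of those. This bounds the degree of $R$. We
then write the volume function as two dilogarithms plus a correction term
expressed through $R$. On a rational curve, the arithmetic of $\Q(\sqrt5)$ forces
the correction to be at most one further dilogarithm.

The comparison of orders of vanishing is due to Culler, Gordon, Luecke, and
Shalen~\cite{cgls} and to Boyer and Zhang~\cite{bz1,bz2}. The idea of combining a
ratio of trace functions with the volume form comes from Dunfield's work on
cyclic surgeries~\cite{d1}. Dilogarithm primitives of such forms are studied
in~\cite{brv,gm}. For knots in $S^3$, Li and Ni~\cite{ln} and Ni and
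Zhang~\cite{nz} restricted finite slopes at distance two by Floer homology; we
will not use their results.

Section~\ref{lemmas} collects facts about characters. Section~\ref{degree} bounds
the degree of $R$ and proves (1) and (2). Section~\ref{volume} gives the volume
formula, and Section~\ref{rational} proves (3).

\section{Lemmas}\label{lemmas}

Throughout, $M$, $\mu$, and $\alpha$ are as in Theorem~\ref{main}. We regard
slopes as primitive classes in $H_1(\partial M)$, oriented so that
\[
\alpha=\beta'+\beta,\qquad \mu=\beta'-\beta .
\]
Since $H_1(M(\alpha))$ has odd order, $b_1(M)=1$ and $H^2(M;\Z/2)=0$. In
particular, every $\PSLC$-representation of $\pi_1(M)$ lifts to $SL(2,\C)$.

\begin{lemma}\label{notbdy}
Neither $\mu$ nor $\alpha$ is a boundary slope.
\end{lemma}

\begin{proof}
If $\gamma$ is a boundary slope, then by \cite[Theorem 2.0.3]{cgls} one of the
following holds: $M(\gamma)$ is Haken; $M(\gamma)$ is a connected sum of two lens
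spaces; $M$ fibres with a planar fibre of slope $\gamma$; or $M$ contains a
closed essential surface that stays incompressible in every filling at distance
greater than one from $\gamma$. For $\gamma=\mu$ or $\alpha$, each alternative
makes one of $\pi_1(M(\mu))$ and $\pi_1(M(\alpha))$ infinite.
\end{proof}

Let $X(M)$ be the $\PSLC$-character variety. It is defined over $\Q$, as are the
functions $f_\gamma=\operatorname{tr}^2\gamma-4$ for $\gamma\in H_1(\partial M)$.
By a {\it curve} we mean an irreducible curve in $X(M)$ that contains an
irreducible character. Points and orders of vanishing are taken on its smooth
projective model.

The next lemma summarises what we need from \cite[Chapter 1]{cgls}. For arbitrary
curves of $\PSLC$-characters, see \cite[Sections 4 and 5]{bz2}.

\begin{lemma}\label{cs}
Let $x$ be a point of a curve.
\begin{enumerate}
\item If some $f_\gamma$ has a pole at $x$, there is a non-zero homomorphism
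$\phi_x\colon H_1(\partial M)\to\Z$ such that each $f_\gamma$ has a pole of order
$|\phi_x(\gamma)|$ at $x$ (no pole if this is zero). The kernel of $\phi_x$ is
generated by a boundary slope.
\item Suppose no $f_\gamma$ has a pole at $x$. Let $\gamma\in\{\mu,\alpha\}$,
with $f_\gamma\not\equiv0$. If $\ord_xf_\gamma>\ord_xf_\delta$ for some $\delta$,
then $x$ lies over an irreducible character of $\pi_1(M(\gamma))$.
\end{enumerate}
\end{lemma}

The slopes that arise in (1) are the {\it strongly detected} slopes. To obtain
(2), note that $\gamma$ is not a boundary slope and $M(\gamma)$ is not Haken, so
$x$ is not an ideal point \cite[Proposition 1.6.1]{cgls}. Then $x$ is the
character of a representation with non-cyclic image that kills $\gamma$
\cite[Proposition 1.5.2]{cgls}. This image is finite, hence irreducible.

\begin{lemma}\label{rigid}
Let $\gamma,\delta$ be a basis of $H_1(\partial M)$. Let $\rho$ be an irreducible
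representation of $\pi_1(M(\gamma))$ with trivial centraliser and with
$H^1(M(\gamma);\operatorname{Ad}\rho)=0$. Suppose $\rho(\delta)$ is neither
trivial nor parabolic. Then the character of $\rho$ is a smooth point of $X(M)$
lying on exactly one curve, and $f_\gamma$ has a zero of order two there.
\end{lemma}

\begin{proof}
Use coefficients in $\operatorname{Ad}\rho$, and let $N$ be the filling solid
torus. By duality $H^2(M(\gamma))=0$, so
$H^1(M)\oplus H^1(N)\cong H^1(\partial M)$. Only the axis of $\rho(\delta)$
contributes to the cohomology of $\partial M$ and $N$. Thus
$H^1(\partial M)=\operatorname{Hom}(H_1(\partial M),\C)$, and $H^1(N)$ consists
of the homomorphisms vanishing on $\gamma$. Hence $H^1(M)$ is a line whose
non-zero elements do not vanish on $\gamma$.

The Zariski tangent space of $X(M)$ embeds in this line, and $X(M)$ has dimension
at least one at the character by Thurston's estimate
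\cite[Proposition 3.2.1]{cs}. So $X(M)$ is a smooth curve there, with the complex
length $\ell$ of $\gamma$ as a local coordinate. Finally,
$f_\gamma=4\sinh^2(\ell/2)$.
\end{proof}

Let $\varphi=(1+\sqrt5)/2$.

\begin{lemma}\label{ico}
The group $\pi_1(M(\alpha))$ has exactly two irreducible characters
$\chi_1,\chi_2$. They are Galois conjugate and have field of definition
$\Q(\sqrt5)$. Each is a smooth point of $X(M)$ lying on exactly one curve. At
$\chi_i$, the function $f_\alpha$ has a double zero, $f_{\beta'}\neq0$, and
\[
f_\mu/f_{\beta'}\in\{1,\varphi^2,\varphi^{-2}\}.
\]
\end{lemma}

\begin{proof}
An irreducible representation is non-trivial on the binary icosahedral factor,
which therefore has image $A_5$. The centraliser of $A_5$ in $\PSLC$ is trivial,
so the cyclic factor dies. The two conjugacy classes of embeddings of $A_5$ give
$\chi_1$ and $\chi_2$.

For such a representation, $\rho(\beta)=\rho(\beta')^{-1}$ and
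$\rho(\mu)=\rho(\beta')^2$. Since $\pi_1(M(\mu))$ is cyclic, $\rho(\mu)\ne1$. So
$\rho(\beta')$ has order $3$ or $5$, and
$f_\mu/f_{\beta'}=\operatorname{tr}^2\rho(\beta')$ takes one of the stated
values. As $\pi_1(M(\alpha))$ is finite, Lemma~\ref{rigid} applies to the basis
$\alpha,\beta'$.
\end{proof}

\section{A function of degree two}\label{degree}

Put the peripheral holonomy in upper triangular form, and let $B$ and $B'$ be the
squares of the upper left entries of $\beta$ and $\beta'$. They are defined up to
simultaneous inversion, and
\begin{gather*}
f_\beta=\frac{(1-B)^2}{B},\qquad f_{\beta'}=\frac{(1-B')^2}{B'},\\
f_\mu=\frac{(B-B')^2}{BB'},\qquad f_\alpha=\frac{(1-BB')^2}{BB'}.
\end{gather*}
It follows that $f_\alpha f_\mu=(f_\beta-f_{\beta'})^2$. Define
\[
R=f_\beta/f_{\beta'},\qquad U=f_{\beta'}/f_\mu .
\]
Then
\begin{equation}\label{key}
(R-1)^2=\frac{f_\alpha}{f_{\beta'}}\cdot\frac{f_\mu}{f_{\beta'}} .
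\end{equation}

\begin{prop}\label{deg}
Let $C$ be a curve on which neither $f_\beta$ nor $f_{\beta'}$ vanishes
identically.
\begin{enumerate}
\item If some $f_\gamma$ has a pole at $x\in C$, then $R(x)\in\{0,\infty\}$.
\item If $R$ is non-constant, its degree is the number of the characters
$\chi_1,\chi_2$ that lie on $C$, and these form the fibre $R^{-1}(1)$. Moreover,
all zeros and poles of $U$ lie in $R^{-1}\{0,\infty\}$.
\end{enumerate}
Consequently, the degrees of $R$ on all curves where it is non-constant add up to
at most two.
\end{prop}

\begin{proof}
For (1), Lemmas~\ref{notbdy} and~\ref{cs} give $\phi_x(\alpha)\neq0$ and
$\phi_x(\mu)\ne0$. Hence $|\phi_x(\beta)|\neq|\phi_x(\beta')|$, and $R$ has a
zero or a pole at $x$.

For (2), equation~\eqref{key} shows that neither $f_\alpha$ nor $f_\mu$ vanishes
identically. Let $R(x)\ne0,\infty$. By (1), no $f_\gamma$ has a pole at $x$.

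Suppose $x$ is not one of the $\chi_i$. A cyclic group has no irreducible
characters, so by Lemma~\ref{cs}(2) both factors on the right of~\eqref{key} have
order at most zero at $x$. The left side has order at least zero. So all three
orders vanish, and $R(x)\ne1$ and $U(x)\neq0,\infty$.

At $x=\chi_i$, Lemma~\ref{ico} and~\eqref{key} show that $R-1$ has a simple zero
and that $U(x)\ne0,\infty$. This proves (2). The last assertion holds because
each $\chi_i$ lies on only one curve.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(1) and (2)]
Suppose $M(\beta)$ is hyperbolic. Its holonomy $\rho$ and the complex conjugate
$\bar\rho$ have distinct characters. If $\rho(\beta')$ were trivial, $\rho$ would
kill $\mu$ and have cyclic image. So $\rho(\beta')$ is loxodromic.

By Weil's rigidity theorem, Lemma~\ref{rigid} applies to $\rho$ and $\bar\rho$.
Thus $R$ has a double zero at each of their characters, and its total degree is
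at least four. This contradicts Proposition~\ref{deg}. For $M(\beta')$, use poles
in place of zeros.

On $X_0$, every $f_\gamma$ with $\gamma\ne0$ is non-constant
\cite[Proposition 1.1.1]{cgls}. By Proposition~\ref{deg}(1), $R$ is non-constant
there, and so it has degree one or two.

Finally, suppose a curve strongly detects a slope other than $\beta$ and
$\beta'$ at a point $x$. Then $f_\beta$ and $f_{\beta'}$ both have poles at $x$.
So $R$ is non-constant on that curve, and $x$ is one of its zeros or poles. There
are at most four such points in all.
\end{proof}

\section{The volume function}\label{volume}

For meromorphic functions $f$ and $g$, set
\[
\eta(f,g)=\log|f|\,d\arg g-\log|g|\,d\arg f .
\]
This form is alternating and is additive with respect to products in each
variable. The Bloch-Wigner dilogarithm $D$ is continuous on the Riemann sphere,
with $|D|\le v_3$ and $dD(z)=\eta(z,1-z)$; see~\cite{z}. Integrating around a
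small circle shows that if $\eta(f,g)$ is exact on a punctured neighbourhood of
$x$, then
\begin{equation}\label{tame}
\bigl|f^{\ord_xg}\big/g^{\ord_xf}\bigr|(x)=1 .
\end{equation}

Let $C$ be the smooth projective model of $X_0$. The volume of a representation
defines a continuous function $V$ on the non-ideal points of $C$. It takes the
values $\pm\vol(M)$ at the two discrete faithful characters. Away from finitely
many points, and for a suitable choice of orientation,
\[
dV=\tfrac12\,\eta(B,B').
\]
This is Hodgson's formula; see \cite[Section 4.5]{ccgls} and~\cite{d1}.

By Proposition~\ref{deg}, $X_0$ is the only curve through one of the real
characters $\chi_i$. So it is invariant under complex conjugation and contains
both discrete faithful characters.

\begin{prop}\label{vol}
On the complement of a finite subset of $C$ there is a function $W$ with
$dW=\frac12\eta(R,U)$, and
\[
\vol(M)\le 2v_3+\tfrac12(\sup W-\inf W).
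\]
\end{prop}

\begin{proof}
Put
\[
z=\frac{1-B}{1-B'},\qquad \tilde z=\frac{1-B^{-1}}{1-B'^{-1}} .
\]
Inverting $B$ and $B'$ exchanges $z$ and $\tilde z$, so $D(z)+D(\tilde z)$ is
well defined on $C$. Direct calculation gives
\[
z\tilde z=R,\qquad (1-z)(1-\tilde z)=\frac1U,\qquad
\frac z{\tilde z}=\frac B{B'},\qquad \frac{1-z}{1-\tilde z}=B .
\]
Therefore
\begin{align*}
2\,d\bigl(D(z)+D(\tilde z)\bigr)
&=\eta\bigl(z\tilde z,(1-z)(1-\tilde z)\bigr)
 +\eta\Bigl(\frac z{\tilde z},\frac{1-z}{1-\tilde z}\Bigr)\\
&=-\eta(R,U)+\eta(B,B').
\end{align*}
So $W=V-D(z)-D(\tilde z)$ has the required differential. The inequality follows
by comparing values of $V$ near the two discrete faithful characters.
\end{proof}

\section{Rational canonical curves}\label{rational}

In this section we prove Theorem~\ref{main}(3). By Proposition~\ref{vol}, it is
enough to show that $\sup W-\inf W\le2v_3$.

Suppose first that $R$ has degree one on $C$. By Proposition~\ref{deg},
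$U=cR^k$ for a constant $c$ and an integer $k$. The form
$\eta(R,U)=-\log|c|\,d\arg R$ is exact, so $|c|=1$ and $W$ is constant.

From now on $R$ has degree two. Then $X_0$ is the only curve through $\chi_1$ and
the only curve through $\chi_2$, so it is defined over $\Q$. So is the covering
involution $\sigma$ of $R$. Put
\[
y=U/\sigma^*U\in\Q(C).
\]

The product $U\cdot\sigma^*U$ is a rational function of $R$ with no zero or pole
in $\C^*$, so it equals $cR^k$ for some $c$ and $k$. The form
$\eta(R,U)+\sigma^*\eta(R,U)=-\log|c|\,d\arg R$ is exact, and again $|c|=1$.
Since $U^2=cR^ky$, we obtain
\begin{equation}\label{dw}
dW=\tfrac14\,\eta(R,y).
\end{equation}
In particular, \eqref{tame} holds for $R$ and $y$ at every point. The involution
$\sigma$ exchanges the Galois conjugate points $\chi_1$ and $\chi_2$, so
Lemma~\ref{ico} gives
\begin{equation}\label{value}
y(\chi_1)\in\{1,\varphi^4,\varphi^{-4}\}.
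\end{equation}

If $y$ is constant, then $y=\pm1$ and $W$ is constant. Otherwise the divisor of
$y$ meets one or both of the fibres $R^{-1}(0)$ and $R^{-1}(\infty)$. Because
$\sigma^*y=1/y$, a fibre that it meets consists of two points, a zero and a pole
of $y$ of equal order. The Galois group cannot exchange these points, so they are
rational. As $C$ has genus zero, it is the projective line over $\Q$.

\subsection{The divisor meets one fibre}

Replacing $R$ by $1/R$ only changes the sign in~\eqref{dw}, so we may assume the
fibre is $R^{-1}(\infty)$. Choose a coordinate $w$ over $\Q$ in which
\[
R=w+e+\frac qw,\qquad y=\kappa w^n,
\]
with $e,q,\kappa\in\Q$ and $n>0$. Then $\sigma(w)=q/w$ and $\kappa^2q^n=1$. At
$w=\infty$, \eqref{tame} gives $|\kappa|=1$, so $q=\pm1$. At the zeros of $R$ it
gives $|w|=1$.

The number $w_1=w(\chi_1)$ is an irrational element of $\Q(\sqrt5)$, with norm
$q$ and trace $1-e$. In particular $|w_1|\ne1$, and~\eqref{value} gives
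$|w_1|^n=\varphi^{\pm4}$. So $w_1$ is a unit, and
\[
w_1=\pm\varphi^j,\qquad |j|\,n=4,\qquad q=(-1)^j .
\]

Suppose $q=1$. The zeros of $R$ lie on the unit circle, so $|e|\le2$. The trace
of $w_1$ is $\pm3$ if $|j|=2$ and $\pm7$ if $|j|=4$. This forces $e=-2$ and
$n=2$. Hence $R=(1-w)^2/w$, and
\[
dW=\eta(1-w,w)=-dD(w).
\]

Suppose $q=-1$. Then $n=4$. The zeros of $R$ are real, so they are $1$ and $-1$.
Hence $R=(w^2-1)/w$, and
\[
dW=\eta(1-w^2,w)=-\tfrac12\,dD(w^2).
\]
In both cases $\sup W-\inf W\le 2v_3$.

\subsection{The divisor meets both fibres}

We show that this case does not occur. Choose a coordinate $w$ over $\Q$ in which
\[
R=a\,\frac{(w-1)(w-s)}{w},\qquad
y=\kappa\,w^n\Bigl(\frac{w-1}{w-s}\Bigr)^{m},
\]
with $a,s,\kappa\in\Q^*$, $s\ne1$, and $mn\neq0$. Here $\sigma(w)=s/w$, so
$\kappa^2=s^{m-n}$. Applying~\eqref{tame} at $w=\infty$ and at $w=1$ gives
\[
|\kappa|=|a|^n=|a|^m\,|1-s|^{2m}.
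\]
Eliminating $a$ and $\kappa$, we find
\begin{equation}\label{unit}
|s|^{(n-m)^2}\,|1-s|^{4mn}=1 .
\end{equation}

If $m=n$, then $s=2$ and $a=\pm1$.

Suppose $m\ne n$. A prime dividing the numerator of one of $s$ and $1-s$ divides
neither the numerator nor the denominator of the other. So~\eqref{unit} forces
both numerators to be $\pm1$, and $s=\frac12$. Then~\eqref{unit} gives $m=-n$,
and $a=\pm2$.

The equation $R=1$ is therefore one of
\[
w^2-(3\pm1)w+2=0,\qquad 2w^2-(3\pm1)w+1=0 .
\]
These have discriminant $8$ or $-4$. But the fibre $R^{-1}(1)$ is
$\{\chi_1,\chi_2\}$, whose points have field of definition $\Q(\sqrt5)$. This
contradiction completes the proof of Theorem~\ref{main}. \qed

\begin{rem}
As a check on the constants, take $R=(1-w)^2/w$ and $U=w^2/(1-w)^2$, so that
$y=w^2$. Let $w=t^2$, where $t$ is a non-real root of $t^3=t+1$. Then
$z=\tilde z=1/w$, and $D(z)+D(\tilde z)-D(w)=-3D(w)$. Its absolute value is
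$2.828\ldots$, the volume of the $(-2,3,7)$ pretzel knot complement.
\end{rem}

\begin{rem}
Equations \eqref{dw} and~\eqref{value} hold in every genus. To remove the
hypothesis in Theorem~\ref{main}(3), one must control $W$ on the curves
$y+y^{-1}=P(R)$ of positive genus that arise from $3$-manifolds, where $P$ is a
Laurent polynomial over $\Q$ with $P(1)\in\{2,7\}$. We do not know whether any
such curve arises.
\end{rem}

\end{document}
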